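\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{Ass}{Assumption}

\begin{document}
\title[A short proof of the anisotropic lacunary CLT]{A Short Proof of the Central Limit Theorem for Anisotropic Lacunary Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(n_k)_{k\in\N}$ be a Hadamard lacunary sequence of integers, let $(c_{k,N})_{k\le N}$ be a bounded array of real weights, and let $f$ be a periodic function of mean zero. Addressing a question of Kac, Fr\"uhwirth and Hauke-Treuer proved two central limit theorems for
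\[
\sum_{k\le N}c_{k,N}f(n_kx)
\]
under weighted Diophantine conditions. We give a short, self-contained proof of both theorems under the original hypotheses. It needs no block decomposition and no martingale. Instead, we replace the product of Salem and Zygmund by the solution of a linear recursion, which has mean exactly one, and expand its logarithm to second order.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The dilates $f(n_kx)$ of a mean-zero function $f$ on $\T=\R/\Z$ share many features of independent random variables when the integers $n_k$ are \emph{lacunary}, that is, when
\begin{equation}\label{eq:gap}
\liminf_{k\to\infty}\frac{n_{k+1}}{n_k}>1 .
\end{equation}
The first central limit theorems (CLTs) in this setting date from the 1940s. Kac~\cite{Kac46} treated $n_k=2^k$ and sufficiently regular $f$, while Salem and Zygmund~\cite{SZ47} treated $f(x)=\cos(2\pi x)$ and arbitrary lacunary sequences. The two results have no common generalization based on growth alone. Erd\H os and Fortet observed that $f(x)=\cos(2\pi x)+\cos(4\pi x)$ and $n_k=2^k-1$ lead to a non-Gaussian limit (see~\cite{Kac49}).

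The obstruction is arithmetic, and it is measured by the number of solutions $(k,\ell)$ of
\[
jn_k-j'n_\ell=c
\]
for fixed $j,j'\in\N$. Gaposhkin~\cite{Gap70} showed that, if the variance does not degenerate, a bound on this number which is uniform in $c\neq0$ yields the CLT. For unweighted sums of $N$ terms, Aistleitner and Berkes~\cite{AB10} proved that a uniform bound $o(N)$ is enough, and that this is optimal. An account of these developments is given in~\cite{ABT}.

Kac~\cite{Kac46} had also asked about weighted, or \emph{anisotropic}, sums along general lacunary sequences. In the form of a triangular array, these are
\[
S_N(x)=\sum_{k\le N}c_{k,N}f(n_kx).
\]
Fr\"uhwirth and Hauke-Treuer~\cite{FH} extended the theorems of Aistleitner and Berkes to such sums. They sort the weights by size in an iterative procedure, arrange the indices into blocks separated by buffers, and approximate the block sums by martingale differences. After estimating conditional variances and fourth moments, they apply a martingale CLT.

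The aim of this note is to prove their results without any of these steps. Apart from elementary inequalities, we use only Parseval's identity and L\'evy's continuity theorem.

\subsection{Main Results}
The following four assumptions are those of~\cite{FH}, with the first one written in terms of complex Fourier coefficients.

\begin{Ass}\label{A1}
The function $f\in L^2(\T)$ is real-valued, has mean zero and satisfies $\|f\|_2>0$. There are $M>0$ and $\rho>\frac12$ such that $|\hat f(j)|\le M|j|^{-\rho}$ for all $j\ne0$.
\end{Ass}

\begin{Ass}\label{A2}
The weights are real, $|c_{k,N}|\le1$ for all $k\le N$, and $h(N):=\sum_{k\le N}c_{k,N}^2\to\infty$.
\end{Ass}

\begin{Ass}\label{A3}
For every fixed $d\in\N$,
\begin{equation}\label{eq:dio}
L(N,d):=\sup_{c\ge1}\sum_{1\le j,j'\le d}\ \sum_{k,\ell\le N}|c_{k,N}c_{\ell,N}|\,\mathbf 1_{[jn_k-j'n_\ell=c]}=o(h(N)).
\end{equation}
Moreover, there is $\delta>0$ such that $\|S_N\|_2\ge\delta\sqrt{h(N)}$ for all large $N$.
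\end{Ass}

\begin{Ass}\label{A4}
For every fixed $d\in\N$,
\[
L^*(N,d):=L(N,d)+\sum_{1\le j,j'\le d}\ \sum_{\substack{k,\ell\le N\\ k\ne\ell}}|c_{k,N}c_{\ell,N}|\,\mathbf 1_{[jn_k=j'n_\ell]}=o(h(N)).
\]
\end{Ass}

We shall prove the two statements below, which are Theorems~1 and~2 of~\cite{FH}.

\begin{thm}\label{thm1}
If $(n_k)_{k\in\N}$ is a lacunary sequence of integers and Assumptions~\ref{A1}, \ref{A2} and~\ref{A3} hold, then
\[
\frac{S_N}{\|S_N\|_2}\stackrel{w}{\longrightarrow}\mathcal N(0,1).
\]
\end{thm}

\begin{thm}\label{thm2}
If $(n_k)_{k\in\N}$ is a lacunary sequence of integers and Assumptions~\ref{A1}, \ref{A2} and~\ref{A4} hold, then
\[
\frac{S_N}{\|f\|_2\sqrt{h(N)}}\stackrel{w}{\longrightarrow}\mathcal N(0,1).
\]
\end{thm}

\begin{rem}
Functions of bounded variation have the decay required in Assumption~\ref{A1} with $\rho=1$. As noted in~\cite{FH}, the choice $c_{k,N}=1$ therefore recovers \cite[Theorems 1.1 and 1.2]{AB10}, so the argument below proves those theorems as well.
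\end{rem}

\subsection{Notation}
Expectations $\E$, norms $\|\cdot\|_p$ and convergence in distribution $\stackrel{w}{\longrightarrow}$ refer to Lebesgue measure on $\T$. We put $\hat g(m)=\int_\T g(x)e^{-2\pi imx}\,\mathrm dx$ and call $m$ a frequency of $g$ if $\hat g(m)\ne0$. The degree of a trigonometric polynomial is the largest modulus of its frequencies. Both $A\ll B$ and $A=O(B)$ mean $|A|\le CB$, where the constant $C$ never depends on $N$ or $x$.

\section{Proofs}

\subsection*{Notational conventions}
Deleting finitely many terms of the sequence changes $h(N)$ by $O(1)$, changes $S_N$ by $O(1)$ in $L^2$, and does not increase $L$ or $L^*$. It thus affects neither the hypotheses nor the conclusions. The same is true of replacing every $n_k$ by $-n_k$. By~\eqref{eq:gap} we may therefore assume that, for some $q>1$,
\[
n_k\ge1\quad\text{and}\quad n_{k+1}\ge qn_k\qquad\text{for all }k\ge1.
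\]
We take $N$ large, write $h=h(N)$, and set $a_k=c_{k,N}/\sqrt h$ for $1\le k\le N$ and $a_k=0$ otherwise. By Assumption~\ref{A2} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:weights}
|a_k|\le h^{-1/2},\qquad \sum_k a_k^2=1,\qquad \sum_k|a_ka_{k+s}|\le1\quad(s\in\Z).
\end{equation}
For real $g\in L^2(\T)$ let
\[
Z_N(g)=\sum_{k\le N}a_k\,g(n_k\,\cdot),\qquad \sigma_N(g)=\|Z_N(g)\|_2 ,
\]
so that $Z_N(f)=S_N/\sqrt h$.

\subsection{Ideas of the proof and their origins}
Let $p$ be a trigonometric polynomial and $X_k=a_kp(n_k\,\cdot)$. The method of Salem and Zygmund~\cite{SZ47}, put in general form by McLeish~\cite{McL74}, uses the approximation
\[
\prod_k(1+itX_k)\approx\exp\Big(it\sum_kX_k+\frac{t^2}2\sum_kX_k^2\Big).
\]
It gives a CLT when the product has mean close to one and $\sum_kX_k^2$ is nearly constant. In our situation the first requirement may fail, since $X_k$ and $X_\ell$ can be correlated when $k$ is close to $\ell$. The usual remedy is to pass to block sums and discard the terms between the blocks. See Conze, Le Borgne and Roger~\cite{CLR} for the product method in this form, and Conze and Le Borgne~\cite{CL} for generalizations of the Erd\H os--Fortet example.

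We keep every summand and alter the product instead. After multiplying it out, we delete each monomial containing two indices at distance less than a suitable constant $b$. What remains is the solution $P_N$ of the recursion $P_k=P_{k-1}+itX_kP_{k-b}$. Its mean is exactly one, and
\[
P_N\approx\exp\Big(it\sum_kX_k+\frac{t^2}{2}V\Big),\qquad V=\sum_{|k-\ell|<b}X_kX_\ell .
\]
The deleted correlations thus reappear in $V$, whose mean is exactly the variance of $\sum_kX_k$. The Diophantine condition~\eqref{eq:dio} is needed only to show that $V$ is nearly constant. As $b$ does not depend on $N$ or on the weights, irregular weights cause no difficulty.

Several ingredients are borrowed. The polynomial $P_N$ is the independent-set polynomial, or hard-core partition function, of the graph joining indices at distance less than $b$. Lemma~\ref{lem:rec} computes the first two orders of its Mayer expansion by the induction on ratios due to Shearer and Dobrushin; see Scott and Sokal~\cite{SS05}. A related factorization into ratios, applied to characteristic functions of $m$-dependent sums, is due to Heinrich~\cite{Hei82}. The use of Parseval's identity in Lemma~\ref{lem:V} follows the treatment of the conditional variance in~\cite{AB10,FH}, and Lemma~\ref{lem:tail} is the standard truncation estimate, as in~\cite[Section~2.5]{FH}. Our contribution is to put $P_N$ in the place of the Salem--Zygmund product. We are not aware of an earlier use of this device for lacunary sums.

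\subsection{Prerequisites}
We need one elementary fact about complex numbers.

\begin{lem}\label{lem:rec}
Let $b\in\N$ and let $z_1,\dots,z_N\in\mathbb C$ satisfy $|z_k|\le\eta\le\frac1{4b}$. Define $P_k=1$ for $k\le0$ and
\begin{equation}\label{eq:rec}
P_k=P_{k-1}+z_kP_{k-b}\qquad(1\le k\le N).
\end{equation}
Then, with an implied constant depending only on $b$,
\[
P_N=\exp\bigg(\sum_kz_k-\frac12\sum_{|k-\ell|<b}z_kz_\ell+O\Big(\eta\sum_k|z_k|^2\Big)\bigg).
\]
\end{lem}

\begin{proof}
Put $z_k=w_k=0$ for $k\le0$. We show by induction that $P_k=(1+w_k)P_{k-1}$ for some $w_k$ with $|w_k|\le2|z_k|$. If this holds for all indices below $k$, then $P_{k-1}=P_{k-b}\prod_{k-b<\ell<k}(1+w_\ell)$, and the product has modulus at least $(1-2\eta)^{b-1}\ge\frac12$. By~\eqref{eq:rec}, the claim then holds for $k$ with
\begin{equation}\label{eq:w}
w_k=z_k\prod_{k-b<\ell<k}(1+w_\ell)^{-1}.
\end{equation}

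From~\eqref{eq:w} we get $w_k=z_k+O(\eta|z_k|)$ for every $k$. Insert this in the right-hand side of~\eqref{eq:w} and write $\mu_k=\max_{k-b<\ell\le k}|z_\ell|\le\eta$. This gives
\[
w_k=z_k-z_k\sum_{k-b<\ell<k}z_\ell+O(\eta\mu_k^2).
\]
Since $\log(1+w)=w-\frac12w^2+O(|w|^3)$ for $|w|\le\frac12$, it follows that
\[
\log(1+w_k)=z_k-\frac12z_k^2-z_k\sum_{k-b<\ell<k}z_\ell+O(\eta\mu_k^2).
\]
Now sum over $k$, using $P_N=\prod_{k\le N}(1+w_k)$ and $\sum_k\mu_k^2\le b\sum_k|z_k|^2$.
\end{proof}

\subsection{Separation of frequencies and the random variance}
In this subsection and the next, $p$ is a fixed real trigonometric polynomial with mean zero and degree at most $d$. Implied constants may depend on $p$, $d$ and $q$. Fix $b\in\N$ so large that $d\sum_{s\ge b}q^{-s}<1$, and put
\[
X_k=a_k\,p(n_k\,\cdot),\qquad V=\sum_{|k-\ell|<b}X_kX_\ell ,
\]
where $k$ and $\ell$ range over $\{1,\dots,N\}$. All frequencies of $X_k$ have modulus between $n_k$ and $dn_k$, and our choice of $b$ gives $d\sum_{\ell\le k-b}n_\ell<n_k$. Hence
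\begin{equation}\label{eq:orth}
\E[X_kQ]=0\quad\text{for every trigonometric polynomial $Q$ of degree at most } d\sum_{\ell\le k-b}n_\ell .
\end{equation}

\begin{lem}\label{lem:V}
We have $\E V=\sigma_N(p)^2$, $\|V\|_\infty\ll1$ and
\[
\|V-\E V\|_2^2\ll\frac{L(N,d)+1}{h}.
\]
\end{lem}

\begin{proof}
By~\eqref{eq:orth}, $\E[X_kX_\ell]=0$ whenever $|k-\ell|\ge b$, which proves the first claim. Next,
\[
\hat V(m)=\sum_{|k-\ell|<b}\ \sum_{0<|j|,|j'|\le d}a_ka_\ell\,\hat p(j)\hat p(j')\,\mathbf 1_{[jn_k+j'n_\ell=m]}.
\]
Thus~\eqref{eq:weights} gives $\|V\|_\infty\le\sum_m|\hat V(m)|\ll\sum_{|k-\ell|<b}|a_ka_\ell|\le2b$.

Let $m\ge1$. The terms of $\hat V(m)$ in which $j$ and $j'$ have opposite signs contribute $O(L(N,d)/h)$, by the definition of $L$. In every other nonzero term $j$ and $j'$ are positive, so $m/(2d)\le n_{\max(k,\ell)}\le m$. By lacunarity this leaves $O(1)$ values of $\max(k,\ell)$. As $|k-\ell|<b$, there are only $O(1)$ such terms, each of size $O(1/h)$. Since $|\hat V(-m)|=|\hat V(m)|$, Parseval's identity yields
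\[
\|V-\E V\|_2^2=\sum_{m\ne0}|\hat V(m)|^2\le\sup_{m\ge1}|\hat V(m)|\cdot\sum_m|\hat V(m)|\ll\frac{L(N,d)+1}{h}.\qedhere
\]
\end{proof}

\subsection{The CLT for trigonometric polynomials}

\begin{prop}\label{prop:poly}
Fix $T>0$. For all large $N$ and all $|t|\le T$,
\[
\Big|\E\, e^{itZ_N(p)}-e^{-t^2\sigma_N(p)^2/2}\Big|\ll\sqrt{\frac{L(N,d)+1}{h}},
\]
where the implied constant may also depend on $T$.
\end{prop}

\begin{proof}
Define functions $P_k$ on $\T$ by~\eqref{eq:rec} with $z_k=itX_k$. By induction, $P_k$ is a trigonometric polynomial of degree at most $d\sum_{\ell\le k}n_\ell$. Hence $\E[X_kP_{k-b}]=0$ by~\eqref{eq:orth}, and
\[
\E P_N=\E P_{N-1}=\dots=\E P_0=1.
\]
By~\eqref{eq:weights} we have $|z_k|\le\eta:=T\|p\|_\infty h^{-1/2}$ and $\sum_k|z_k|^2\ll1$. For large $N$, Lemma~\ref{lem:rec} therefore applies at every point of $\T$. Since $V$ is bounded and $\E V=\sigma_N(p)^2$, we obtain
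\[
P_N=\exp\Big(itZ_N(p)+\frac{t^2}2V+O(h^{-1/2})\Big)
=e^{itZ_N(p)}e^{t^2\sigma_N(p)^2/2}+O\big(|V-\E V|+h^{-1/2}\big).
\]
Take expectations, divide by $e^{t^2\sigma_N(p)^2/2}\ge1$, and bound $\E|V-\E V|\le\|V-\E V\|_2$ by Lemma~\ref{lem:V}.
\end{proof}

\subsection{The CLT for general functions}
Let $f$ satisfy Assumption~\ref{A1}, and let $p_d(x)=\sum_{|j|\le d}\hat f(j)e^{2\pi ijx}$.

\begin{lem}\label{lem:tail}
There is a constant $C=C(M,\rho,q)$ such that, for all $N$ and $d$,
\[
|\sigma_N(f)-\sigma_N(p_d)|\le\|Z_N(f)-Z_N(p_d)\|_2\le Cd^{1/2-\rho}.
\]
\end{lem}

\begin{proof}
The first bound is the triangle inequality. For the second, let $r=f-p_d$ and $k\le\ell$. For each $j'$ the equation $jn_k=j'n_\ell$ has at most one solution $j$, and this solution satisfies $|j|\ge q^{\ell-k}|j'|$. By Parseval's identity,
\[
\big|\E[r(n_k\,\cdot)\,r(n_\ell\,\cdot)]\big|\le\sum_{jn_k=j'n_\ell}|\hat r(j)\hat r(j')|
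\le M^2q^{-\rho(\ell-k)}\sum_{|j'|>d}|j'|^{-2\rho}
\le\frac{2M^2}{2\rho-1}\,q^{-\rho(\ell-k)}d^{1-2\rho}.
\]
It remains to note that $\sum_{k,\ell}|a_ka_\ell|q^{-\rho|k-\ell|}\le\sum_{s\in\Z}q^{-\rho|s|}<\infty$ by~\eqref{eq:weights}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The real-variable functions $y\mapsto e^{ity}$ and $y\mapsto e^{-t^2y^2/2}$ are both $|t|$-Lipschitz. So Lemma~\ref{lem:tail}, Proposition~\ref{prop:poly} applied to $p_d$, and~\eqref{eq:dio} show that, for all fixed $T$ and $d$,
\[
\limsup_{N\to\infty}\ \sup_{|t|\le T}\Big|\E\,e^{itZ_N(f)}-e^{-t^2\sigma_N(f)^2/2}\Big|\le2TCd^{1/2-\rho}.
\]
The left-hand side does not depend on $d$, and $\rho>\frac12$, so it is zero. Given $u\in\R$, take $t=u/\sigma_N(f)$. By Assumption~\ref{A3} we have $|t|\le|u|/\delta$ for large $N$. Consequently
\[
\E\exp\big(iuS_N/\|S_N\|_2\big)\longrightarrow e^{-u^2/2},
\]
and L\'evy's continuity theorem completes the proof.
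\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For fixed $d$, expanding the square and using Assumption~\ref{A4} gives
\[
\sigma_N(p_d)^2-\|p_d\|_2^2=\sum_{k\ne\ell}a_ka_\ell\sum_{\substack{0<|j|,|j'|\le d\\ jn_k=j'n_\ell}}\hat f(j)\overline{\hat f(j')}
=O\Big(\frac{L^*(N,d)}{h}\Big)\longrightarrow0 .
\]
Together with Lemma~\ref{lem:tail}, this yields
\[
\limsup_{N\to\infty}\big|\sigma_N(f)-\|f\|_2\big|\le Cd^{1/2-\rho}+\|f-p_d\|_2 .
\]
Letting $d\to\infty$, we find that $\|S_N\|_2/\sqrt h=\sigma_N(f)\to\|f\|_2>0$. Since $L\le L^*$, Assumption~\ref{A3} holds, and the claim follows from Theorem~\ref{thm1}.
\end{proof}

\end{document}
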